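# Nodal crossings on perturbed rectangles: sharp gaps, all modes, all patterns, and resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb one side of a rectangle by a small Lipschitz graph. For every simple Dirichlet mode we compute the gap at every nodal crossing, with its leading constant and an error uniform in the aspect ratio. Outside a discrete set of aspect ratios, reflection symmetry is the only obstruction to opening. Every pattern of open and closed crossings can be produced by perturbing an arbitrarily short boundary arc. For the (2,2) mode we also follow the gap into resonance, where an opened crossing can close again.

## 1. Introduction

The rectangle $R_N=(0,N)\times(0,1)$ has Dirichlet eigenvalues $\lambda_{l,k}(N)=\pi^2(l^2/N^2+k^2)$. Let $\phi:[0,1]\to[-1,1]$ be 1-Lipschitz, let $\eta>0$, and put
$$\Omega=\{(x,y):0<y<1,\ \eta\phi(y)<x<N\},\qquad \Phi_{kl}=2\int_0^1\phi(y)\sin k\pi y\,\sin l\pi y\,dy .$$
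Note that $|\Phi_{kl}|\le1$. For a function $v$, write $v_k(x)=2\int_0^1v(x,y)\sin k\pi y\,dy$.

### Previous results

Beck, Gupta and Marzuola [1, Theorem 1.3] treat the (2,2) mode. They assume that $N$ is large, $\lambda_{2,2}$ is simple, $\Phi_{12}\ne0$, and $\phi$ is $C^5$, nonpositive and zero at the endpoints. For small $\eta$ they locate the nodal set and show that the crossing opens, with a gap comparable to $\sqrt\eta$. In their Remark 1.4 they predict similar behaviour at every crossing of the higher modes under generic perturbations.

Lyons [2] treats the same profiles at the resonant lengths $N_l=\sqrt{(l^2-4)/3}$, where $\lambda_{2,2}=\lambda_{l,1}$, for $\eta\le\eta_0(l)$. On the upper eigenvalue branch the gap is comparable to $\sqrt\eta$ for large even $l$, and to $1$ for odd $l\ge5$. He also describes the lower branch.

Qualitative results are known in other geometries. Crossings are generically absent (Uhlenbeck [3]). For a simple eigenvalue of a $C^{2,\alpha}$ planar domain, they open along an open dense set of deformation directions (Payne and Zhao [4, Proposition 1.2]). On closed surfaces, small perturbations cannot increase the nodal count (Maji, Mukherjee and Saha [5]).

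### New results

Let $n,m\ge2$ and $\lambda=\lambda_{n,m}(N)$. The eigenfunction
$$v^0=\frac N{n\pi}\sin\frac{n\pi x}N\,\sin m\pi y$$
has $nm$ nodal cells. Its crossings are $z_{ij}=(x_i,y_j)=(iN/n,\,j/m)$, for $0<i<n$ and $0<j<m$. Set
$$\delta=\min\Big\{1,\ N\min_{k\ne m,\ l\ge1}|\lambda-\lambda_{l,k}(N)|\Big\}.$$
Thus $\delta>0$ exactly when $\lambda$ is simple. With $\omega_k^2=\mu-k^2\pi^2$, define
$$s_k(x)=\frac{\sin\omega_kx}{\omega_k},\qquad T_k(x;\mu)=\frac{s_k(N-x)}{s_k(N)},\qquad W_{ij}=\sum_{k\ne m}\Phi_{km}\,T_k(x_i;\lambda)\sin k\pi y_j .$$
Here $\omega_k$ may be imaginary, and $s_k(x)=x$ if $\omega_k=0$.

**Theorem 1 (all modes and aspect ratios).** For every $\Lambda$ there are $c,C,r>0$ with the following property. Suppose $\lambda\le\Lambda$, $\delta>0$ and $\varepsilon:=\eta/\delta\le c$. Then the eigenvalue $\mu$ of $\Omega$ with the same index as $\lambda$ is simple. Normalize its eigenfunction $v$ by $v_m'(N)=(-1)^n$.

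(a) In the square $Q_{ij}$ with centre $z_{ij}$ and half-side $r$, $v$ has exactly one critical point. The critical value $\sigma_{ij}$ satisfies $|\sigma_{ij}+\eta W_{ij}|\le C\varepsilon^2$.

(b) If $\sigma_{ij}=0$, the nodal set in $Q_{ij}$ consists of two crossing arcs. Otherwise it consists of two disjoint arcs, and the two opposite cells on which $v^0$ has the sign of $\sigma_{ij}$ are joined. The distance $d_{ij}$ between the arcs satisfies
$$\Big|d_{ij}^2-\frac{8\eta}{m\pi}|W_{ij}|\Big|\le C\varepsilon^2 .$$

(c) Outside these squares, the nodal set consists of one smooth arc along each remaining segment of the nodal grid of $v^0$. Every nodal point satisfies
$$\min\{\operatorname{dist}(x,\{x_i\}),\,1+x,\,1+N-x\}\cdot\operatorname{dist}(y,\{y_j\})\le C\varepsilon .$$

(d) The nodal domains correspond to the components of the graph whose vertices are the cells and whose edges are the joins in (b).

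The constants are uniform even when the number of crossings grows in proportion to $N$. For $n=m=2$ and every $N\ge1$ with $\eta\le c\delta$, we obtain, with absolute constants,
$$d^2=\frac{2\eta}{\pi}\left|\sum_{k\text{ odd}}\frac{(-1)^{(k-1)/2}\,\Phi_{k2}}{\cos\big(\frac\pi2\sqrt{4-(k^2-4)N^2}\big)}\right|+O(\eta^2/\delta^2).\tag{1}$$
This case of Theorem 1 already contains and sharpens [1, Theorem 1.3]; see the end of §3.

The next theorem replaces the hypothesis $\Phi_{12}\neq0$ by a geometric dichotomy.

**Theorem 2 (symmetry is the only obstruction).** Fix $n,m,j$ and $\phi$. Extend $\phi$ to an even 2-periodic function.

(a) If $\phi$ is even about $y_j$, then $\sigma_{ij}=0$ for all $i$ whenever Theorem 1 applies.

(b) Otherwise, for all $N$ outside a discrete subset of $(0,\infty)$, $\lambda$ is simple and $W_{ij}\ne0$ for all $i$. For these $N$, $d_{ij}/\sqrt\eta$ has a positive limit as $\eta\to0$. If $n=m=2$, only finitely many nonresonant $N\ge1$ are exceptional.

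**Theorem 3 (every pattern occurs).** Fix $N,n,m$ with $\lambda$ simple, and an open interval $J\subset(0,1)$. The functionals $\phi\mapsto W_{ij}$ are linearly independent on $C_c^\infty(J)$. Every sufficiently small real array $\tau=(\tau_{ij})$ is exactly the array $(\sigma_{ij})$ for some profile $\eta\phi\in C_c^\infty(J)$ with $\eta=O(|\tau|)$.

Consequently all $3^{(n-1)(m-1)}$ patterns occur, each crossing being kept or opened in either direction. The nodal counts produced by arbitrarily small perturbations of the left side are exactly $n+m-1,\ n+m,\ \dots,\ nm$.

In particular, for $\phi$ outside finitely many hyperplanes, every crossing opens at scale $\sqrt\eta$. This proves the prediction in [1, Remark 1.4] for every simple mode of every rectangle.

For the last theorem let $n=m=2$ and $N=N_l+h$, and put
$$\rho=\frac{\eta\Phi_{12}}{h-\eta\Phi_{11}},\qquad P(\rho)=\Phi_{12}(1-\rho^2)+(\Phi_{11}-\Phi_{22})\rho .$$
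Below, $o(1)$ tends to zero uniformly as $\eta+|h|+1/l\to0$.

**Theorem 4 (resonance and reclosing).** Fix $\phi$ with $\Phi_{12}\ne0$, and fix $\gamma\in(1,2)$. There are $h_0,\eta_0,l_0>0$ such that the following holds for $\eta\le\eta_0$ and $l\ge l_0$.

The set $\{|h|\le h_0,\ |\rho|\le\gamma\}$ consists of two intervals. The eigenvalue given by Theorem 1 at $h=\pm h_0$ continues as a simple eigenvalue throughout the corresponding interval. The nodal set consists of two arcs, at distance $d$. There are three nodal domains if $d>0$, and four if $d=0$.

(a) If $l$ is odd, then $d^2$ is comparable to $|\rho|$.

(b) If $l$ is even, then
$$d^2=\frac{4\eta}{\pi}\Big(\frac{|P(\rho)|}{\sqrt{4-\rho^2}}+o(1)\Big).$$

(c) $P$ has a root $\rho_*$ with $0<|\rho_*|\le1$. If $l$ is even, then $d=0$ for some $h=\eta(\Phi_{11}+\Phi_{12}/\rho_*+o(1))$.

Suppose $\phi$ has one sign, as in [1, 2]. Then $|\Phi_{12}|<2|\Phi_{11}|$, so $h=0$ is allowed for a suitable $\gamma$. The matrix $\Phi=(\Phi_{kl})_{k,l\le2}$ is definite, so at $h=0$ we have $P(\rho)=\Phi_{12}\det\Phi/\Phi_{11}^2\ne0$. This recovers Lyons's upper-branch gap estimates for large $l$, with $\eta_0$ now independent of $l$ and with the leading constant for even $l$.

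Also, $\Phi_{11}+\Phi_{12}/\rho_*$ is an eigenvalue of $\Phi$, hence nonzero. So the reclosing in (c) occurs at a length where $\lambda_{2,2}$ is simple and $\Phi_{12}\ne0$.

We do not treat the window $|\rho|>\gamma$, which has length $O(\eta)$, or Lyons's lower branch, or resonances of other modes.

**Method.** The transverse Fourier expansion and the use of Green's identity follow Grieser and Jerison [6] and [1]. We combine them with a conformal change of variables. This gives $C^2$ estimates up to the boundary, uniformly in $N$, even for Lipschitz $\phi$. Reading an opening from a sign at the crossing goes back to Stern (see [7]). The description of avoided crossings by saddle points appears in [8].

## 2. Estimates valid for every eigenfunction

Put $a=\pi/\sqrt\Lambda$. The condition $\lambda\le\Lambda$ gives $N/n\ge a$ and $1/m\ge a$. In this section $N\ge a$, $\eta\le c$, and $v$ is any real eigenfunction of $\Omega$ with eigenvalue $\mu\le2\Lambda$. In §§2–3, constants depend only on $\Lambda$.

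There are a length $L$ and a conformal map $F:R_L\to\Omega$ that extends to a homeomorphism of the closures and sends corners to corresponding corners. Write $z=x+\mathrm iy$ and $V=|F'|^2-1$.

**Lemma 5.** We have $|L-N|\le\eta$, and on $R_L$,
$$|F(z)-z|\le C\eta,\qquad |\operatorname{Im}F(z)-y|\le C\eta e^{-x},$$
$$|F'-1|+|V|+x|\nabla V|\le C\eta\,x^{-1/4}e^{-x}.$$

*Proof.* Schwarz reflection in the three straight sides extends $F$ to the strip $0\le x\le2L$. The extension is conformal in the interior, and $F(z)-z$ is $2\mathrm i$-periodic. The mean of $F(z)-z$ over a vertical period does not depend on $x$. Comparing real parts at $x=0$ and $x=L$ gives $|N-L|\le\eta$.

We next use Lindelöf's classical difference-quotient argument. For $t>0$, the periodic holomorphic function $q=(F(z+\mathrm it)-F(z))/(\mathrm it)$ satisfies $|\operatorname{Im}q|\le\eta\operatorname{Re}q$ on both edges of the strip, by the Lipschitz condition. The maximum principle gives the same inequality inside. Letting $t\to0$, we see that $g=\log F'$ satisfies $|\operatorname{Im}g|\le\eta$.

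The harmonic function $\operatorname{Im}g$ vanishes on $y=0$, $y=1$ and $x=L$. Its sine coefficients are therefore $c_k\sinh(k\pi(L-x))/\sinh(k\pi L)$, with $|c_k|\le2\eta$. Use this series for $x\ge a/4$ and the interior gradient estimate for $x<a/4$. This gives $|g'|\le C\eta x^{-1}e^{-2x}$ on $R_L$.

On the right side $F'$ is positive with mean 1, so $g$ vanishes somewhere on that side. Integration yields
$$|g|\le C\eta\,(1+\log_+(1/x))\,e^{-2x}.$$
For small $\eta$, exponentiating gives the bounds on $F'-1$, $V$ and $\nabla V$. The remaining two bounds follow by integrating $F'-1$, since $F(L)=N$ and $\operatorname{Im}F=0$ on $y=0$. ∎

Let $u=v\circ F$ and $M=\sup_{R_L}|\nabla u|$.

**Lemma 6.** We have $u\in C^2(\overline{R_L})$ and
$$u=\sum_{k:\ \omega_k^2>0}U_k(x)\sin k\pi y+E,\qquad \|E\|_{C^2(\overline{R_L})}\le C\eta M,$$
where $U_k''+\omega_k^2U_k=0$, $U_k(L)=0$ and $|U_k(0)|\le C\eta M$.

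*Proof.* By conformal invariance, $u\in H^1_0(R_L)$ and $(\Delta+\mu)u=f:=-\mu Vu$. Extend $u$ and $f$ to the plane by odd reflections. Since $V\in L^p$ for all $p<4$ and $u\in L^q$ for all finite $q$, we have $f\in L^3_{\rm loc}$. Hence $u\in W^{2,3}_{\rm loc}\subset C^1$ and $M<\infty$.

Now $|u|\le Mx$, so Lemma 5 gives
$$|f|\le C\eta Mx^{3/4}e^{-x},\qquad |\nabla f|\le C\eta Mx^{-1/4}e^{-x}\qquad\text{on }R_L .$$
As $f$ vanishes on $\partial R_L$, its extension has $W^{1,3}$ norm $O(\eta M)$ on every unit disc.

The sine coefficients satisfy $u_k''+\omega_k^2u_k=f_k$ and $u_k(0)=u_k(L)=0$. There are three cases.

- If $\omega_k^2>0$, put $U_k=u_k-\int_x^Ls_k(t-x)f_k(t)\,dt$. The integral is $O(\eta M)$, because $|s_k(t-x)|\le t$. This gives the stated properties of $U_k$.
- If $-1\le\omega_k^2\le0$, the Dirichlet Green function satisfies $|G(x,t)|\le t$. Hence $u_k=O(\eta M)$.
- If $\omega_k^2<-1$, then $\|u_k\|_{L^2}\le\|f_k\|_{L^2}$.

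The first two cases involve boundedly many $k$, and $\|f\|_{L^2(R_L)}\le C\eta M$. Thus $E$ is $O(\eta M)$ in $L^2$ on the intersection of $R_L$ with any unit disc.

This bound extends to the $a/2$-neighbourhood of $R_L$. Indeed, $E$ is odd across the top, bottom and right sides, and
$$U_k(x)+U_k(-x)=2U_k(0)\cos\omega_kx=O(\eta M).$$
Finally $(\Delta+\mu)E=f$. Interior $W^{3,3}$ estimates and the embedding $W^{3,3}\subset C^2$ finish the proof. ∎

On $(\eta,N)$ we have $v_k''+\omega_k^2v_k=0$, and $v_k(N)=0$. Extend $v_k$ to $\mathbb R$ by this equation.

**Lemma 7.** For every $k\geq1$,
$$v_k(0)=-2\eta\int_0^1\phi(y)\,u_x(0,y)\sin k\pi y\,dy+O(\eta^2Mk^2e^{C\eta k}).$$

*Proof.* Let $\psi=s_k(x)\sin k\pi y$. The field $\psi\nabla v-v\nabla\psi$ is divergence free and vanishes on the top and bottom. Its flux through a vertical segment with $x>\eta$ is $\frac12(s_kv_k'-v_ks_k')=-\frac12v_k(0)$.

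This equals the flux through $F(\{x=t\})$, which by conformal invariance is
$$\int_0^1\big[(\psi\circ F)\,u_x-u\,(\psi\circ F)_x\big](t,y)\,dy .$$
As $t\to0$ we have $|u||F'|=O(t^{3/4})$. Hence
$$v_k(0)=-2\int_0^1\psi(F(\mathrm iy))\,u_x(0,y)\,dy.$$
Here $F(\mathrm iy)=\eta\phi(Y)+\mathrm iY$ with $|Y-y|\le C\eta$. Since $|\omega_k|\le Ck$, it follows that $\psi(F(\mathrm iy))=\eta\phi(y)\sin k\pi y+O(\eta^2k^2e^{C\eta k})$. ∎

We also need two elementary lemmas.

**Lemma 8.** Let $\ell\ge a/2$ and $0<\delta\le1$. Suppose the real number $\omega^2\le2\Lambda$ has distance at least $c\delta/\ell$ from $\{(l\pi/\ell)^2:l\ge1\}$. Put $T(x)=\sin\omega(\ell-x)/\sin\omega\ell$ and $\dot T=\partial T/\partial(\omega^2)$. On $[0,\ell]$,
$$|T|\le C/\delta,\qquad|\dot T|\le C\ell/\delta^2 .$$
If $\omega^2>0$, then $\|T\|_{C^2}\le C/\delta$. If $\omega^2=-\nu^2$ with $\nu>0$, then $0\le T\le e^{-\nu x}$ and $|\dot T|\le\nu^{-2}$.

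*Proof.* The function $\dot T$ solves $\dot T''+\omega^2\dot T=-T$ with zero boundary values. Up to sign, the Green function is
$$G(x,t)=\frac{\sin\omega x\,\sin\omega(\ell-t)}{\omega\sin\omega\ell}\qquad(x\le t).$$
So it suffices to bound $T$ and to show $\int|G|\,dt\le C\ell/\delta$.

Suppose $\omega\ell\ge\pi/2$. Applying the hypothesis to the integer $l\geq 1$ nearest to $\omega\ell/\pi$ gives $\omega|\sin\omega\ell|\ge c\delta$. Hence $\|T\|_{C^2}$ and $|G|$ are at most $C/\delta$.

Suppose $\omega^2\le(\pi/2\ell)^2$. Then $|T|\le1$ and $|G|\le\ell$, and $\|T\|_{C^2}\le C$ if $\omega^2>0$. If $\omega^2=-\nu^2$, the maximum principle gives $0\le T\le e^{-\nu x}$ and $\int|G|\,dt\le\nu^{-2}$. In all these cases
$$\int|G|\,dt\le \frac{C}{\ell^{-2}+|\omega^2|}\le \frac{C\ell}{\delta},$$
by the hypothesis with $l=1$. ∎

**Lemma 9 (quantitative Morse lemma).** Let $w=\zeta_1\zeta_2+e$ on a rectangle centred at $0$, with sides bounded above and below. Suppose $\|e\|_{C^3}\le\tau$ with $\tau$ small. Then $w$ has exactly one critical point $\zeta^*$, and $|\zeta^*|\le C\tau$. The critical value $\sigma$ satisfies
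$$|\sigma-w(\zeta)|\le C|\nabla w(\zeta)|^2\quad\text{for every }\zeta .$$
There are coordinates $Z=\zeta+O(\tau)$, the error measured in $C^1$, in which $w=\sigma+Z_1Z_2$.

*Proof.* The contraction principle gives $\zeta^*$, and $|\zeta-\zeta^*|\le2|\nabla w(\zeta)|$. With $\zeta'=\zeta-\zeta^*$, Taylor's formula gives
$$w-\sigma=A\zeta_1'^2+B\zeta_1'\zeta_2'+D\zeta_2'^2,$$
where $A$, $B-1$ and $D$ are $O(\tau)$ in $C^1$. This proves the inequality. Put $H=\frac12(B+\sqrt{B^2-4AD})$, and take $Z_1=\zeta_1'+D\zeta_2'/H$ and $Z_2=A\zeta_1'+H\zeta_2'$. ∎

Finally, suppose $0<\kappa\le C$ and $|\omega/\kappa-1|\le\tau/L$ with $\tau$ small. Differentiation in the frequency gives
$$\frac{\sin\omega x}{\omega}-\frac{\sin\kappa x}{\kappa}=O(\tau)\quad\text{in }C^2([-2L,2L]).\tag{2}$$

## 3. Proof of Theorem 1

**Step 1: the eigenvalue.** If $|\ell-N|\le\eta$, then $\lambda_{l,k}(\ell)=\lambda_{l,k}(N)(1+O(\eta/N))$. So for small $\varepsilon$, every $\mu'\in[\lambda_{n,m}(N+\eta),\lambda_{n,m}(N-\eta)]$ satisfies
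$$|\mu'-\lambda_{l,k}(\ell)|\ge c\delta/N\qquad(k\ne m,\ l\ge1).\tag{3}$$
The eigenvalues with $k=m$ never cross one another. Hence the index of $\lambda_{n,m}(\ell)$ is constant for $|\ell-N|\le\eta$. Domain monotonicity gives
$$\mu=\lambda_{n,m}(N-t)\quad\text{for some }|t|\le\eta .\tag{4}$$
In particular $|\mu-\lambda|\le C\eta/N$.

**Step 2: the eigenfunction.** Put $p(x)=\frac L{n\pi}\sin\frac{n\pi x}L$ and $q(y)=\sin m\pi y$. By (3) and Lemmas 6 and 8, $\|U_k\|_{C^2}\le C\varepsilon M$ for $k\ne m$.

Write $U_m=(-1)^nb\,s_m(x-L)$. By (2) and (4), $U_m=bp+O(\eta|b|)$ in $C^2$. Thus $M\le C|b|+C\varepsilon M$, and so $M\le C|b|$.

The linear functional $v\mapsto b$ is therefore injective on the eigenspace, and $\mu$ is simple. Moreover,
$$u/b=p(x)q(y)+w,\qquad\|w\|_{C^2}\le C\varepsilon,\qquad w|_{\partial R_L}=0.\tag{5}$$
By Lemma 5 and (5), the normal derivative on the right side gives $v_m'(N)=(-1)^nb(1+O(\varepsilon))$. The normalization is therefore possible, and it gives $b=1+O(\varepsilon)$.

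**Step 3: the crossings.** Take $r=a/4$. By (2), (5) and Lemma 5, $v-v^0=O(\varepsilon)$ on the square of half-side $2r$ about $z_{ij}$. Since $(\Delta+\mu)(v-v^0)=(\lambda-\mu)v^0$, the same bound holds in $C^3(Q_{ij})$.

On $Q_{ij}$ use the coordinates
$$\zeta_1=\frac N{n\pi}\sin\frac{n\pi(x-x_i)}N,\qquad\zeta_2=\frac{\sin m\pi(y-y_j)}{m\pi}.$$
Then $v^0=(-1)^{i+j}m\pi\zeta_1\zeta_2$. Lemma 9 gives a unique critical point, and
$$v=\sigma_{ij}+(-1)^{i+j}m\pi Z_1Z_2,\qquad\sigma_{ij}=v(z_{ij})+O(\varepsilon^2)=O(\varepsilon).\tag{6}$$
This proves the qualitative part of (b).

The branches of a hyperbola $Z_1Z_2=\alpha$ lie in opposite quadrants, at distance $\sqrt{8|\alpha|}$. The coordinate change is uniformly bi-Lipschitz, so only points within $O(\sqrt\varepsilon)$ of $z_{ij}$ matter in computing $d_{ij}$. There the differential of $(x,y)\mapsto Z$ is $I+O(\varepsilon)$. Therefore
$$d_{ij}^2=\frac{8|\sigma_{ij}|}{m\pi}(1+O(\varepsilon)).\tag{7}$$

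It remains to compute $v(z_{ij})$. Since $\sin m\pi y_j=0$,
$$v(z_{ij})=\sum_{k\ne m}v_k(0)\,T_k(x_i;\mu)\sin k\pi y_j .$$
By (5), $u_x(0,y)=\sin m\pi y+O(\varepsilon)$. Lemma 7 then gives $v_k(0)=-\eta\Phi_{km}+O(\eta\varepsilon k^2e^{C\eta k})$. Now apply (3) and Lemma 8.

- For the boundedly many $k$ with $k^2\pi^2\le4\Lambda$, we have $|T_k|\le C/\delta$ and $|T_k(x_i;\mu)-T_k(x_i;\lambda)|\le C\eta/\delta^2$.
- For the other $k$, these two quantities are at most $e^{-ak}$ and $C\eta/k^2$.

Summing gives $v(z_{ij})=-\eta W_{ij}+O(\varepsilon^2)$. With (6) and (7), this proves (a) and (b).

**Step 4: the rest of the nodal set.** On $R_L$ put $\xi_1=\min(x,L-x,1)$ and $\xi_2=\min(y,1-y)$. From (5),
$$|w|\le C\varepsilon\xi_1\xi_2,\qquad|w_y|\le C\varepsilon\xi_1,\qquad|w_x|\le C\varepsilon\xi_2 .\tag{8}$$
Let $X$ and $Y$ be the distances from $x$ and $y$ to the interior zeros of $p$ and $q$. Put $D=\min(X,1+x,1+L-x)$. Then $|p|\ge c\xi_1D$ and $|q|\ge c\xi_2Y$. So $u$ has the sign of $pq$ unless $DY\le C\varepsilon$.

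Passing to $\Omega$ changes $D$ by $O(\eta)$ and $Y$ by $O(\eta e^{-x})$. Since $D\le1+x$, this proves the inequality in (c).

Where $X\ge r/2$, all zeros have $Y\le C\varepsilon$. For $Y\le r$ in this region, $|u_y|\ge c|p|-C\varepsilon\xi_1>0$, and $u$ changes sign across each horizontal grid line. Hence there is exactly one nodal graph along each horizontal segment.

Where $Y\ge r/2$, all zeros have $X\le C\varepsilon$. For $X\le r$ in this region, $|u_x|\ge c|q|-C\varepsilon\xi_2>0$. This gives exactly one nodal graph along each vertical segment.

These graphs extend to the boundary. Indeed, near a side, $u$ divided by the distance to that side is $C^1$ and has a nonvanishing tangential derivative near the graph.

The two regions, together with the sets $F^{-1}(Q_{ij})$, cover $R_L$. This proves (c). Outside the squares, $\{v\ne0\}$ thus has one component for each cell. Inside the squares these components are connected as in (6). This proves (d). ∎

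**Comparison with [1, Theorem 1.3].** Under the hypotheses there, $\delta$ is bounded below, and the term $k=1$ dominates (1) for large $N$. So $|\sigma_{11}|$ is comparable to $\eta$, and part (i) of that theorem follows. Its parts (iii) and (iv) follow from (c).

For its part (ii), note that by (c), nodal points in a diagonal strip of width $c\sqrt\eta$ lie within $O(\sqrt\eta)$ of the centre. There (6) gives
$$(x-\tfrac N2)(y-\tfrac12)=-\frac{\sigma_{11}}{2\pi}+O(\eta^{3/2}).$$
For small $c$, this excludes one of the two diagonal strips.

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2(a).** Extend $v$ to be odd and 2-periodic in $y$. The extended domain is invariant under vertical translation by $2y_j$. The function $v(x,y+2y_j)+v(x,y-2y_j)$ is again odd and 2-periodic, so it belongs to the $\mu$-eigenspace of $\Omega$. It is therefore a multiple of $v$.

Its sine coefficients are $2\cos(2k\pi y_j)v_k$. Taking $k=m$ shows that the multiple is 2. Hence $v_k=0$ unless $ky_j\in\mathbb Z$, and $v$ is odd about $y_j$. The unique critical point in $Q_{ij}$ must then lie on $y=y_j$, so $\sigma_{ij}=0$. ∎

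**Proof of Theorem 2(b).** Suppose $\Phi_{km}\sin k\pi y_j=0$ for all $k$. Then $\phi(y)\sin m\pi y=\sum_k\Phi_{km}\sin k\pi y$ is odd about $y_j$, so $\phi$ is even about $y_j$. This is excluded, so some coefficient in the series for $W_{ij}$ is nonzero.

As a function of $N$,
$$T_k(x_i;\lambda)=\frac{\sinh((1-i/n)B_k)}{\sinh B_k},\qquad B_k^2=\pi^2\big((k^2-m^2)N^2-n^2\big).$$
Each term is meromorphic. In the sector $|\arg N|<\pi/4$, the terms decay exponentially in $k$, locally uniformly. So $W_{ij}$ is meromorphic there.

Let $N=Re^{\mathrm i\alpha}$ with $0<\tan\alpha<1/m$, and choose $\operatorname{Re}B_k>0$. As $R\to\infty$ we have $\operatorname{Re}B_k=\pi g_kR+O(1/R)$, uniformly in $k$, where
$$g_k=\sqrt{m^2-k^2}\,\sin\alpha\quad(k<m),\qquad g_k=\sqrt{k^2-m^2}\,\cos\alpha\quad(k>m).$$
Thus $|T_k|=(1+o(1))\exp(-\pi g_kR\,i/n)$, uniformly in $k$. The $g_k$ are positive, pairwise distinct, and grow linearly. The nonzero term with the smallest $g_k$ therefore dominates the sum, and $W_{ij}\not\equiv0$.

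Hence the zeros of $W_{ij}$ are discrete in $(0,\infty)$. So are the resonant lengths, which satisfy $N^2=(l^2-n^2)/(m^2-k^2)$. Theorem 1 gives the limit of $d_{ij}/\sqrt\eta$.

If $n=m=2$, the first nonzero term in (1) dominates for all large nonresonant real $N$. Indeed, the term $k=1$ has modulus at least $|\Phi_{12}|$, and the others decay at strictly increasing exponential rates. So there are only finitely many zeros in $[1,\infty)$. ∎

**Proof of Theorem 3.** We use duality and analyticity, in the spirit of the genericity arguments in [3, 4]. Suppose $\sum c_{ij}W_{ij}$ vanishes on $C_c^\infty(J)$. Put
$$A_i(k)=\sum_jc_{ij}\sin\frac{k\pi j}m,\qquad G(y)=\sum_{k\ne m}\Big(\sum_iA_i(k)T_k(x_i;\lambda)\Big)\sin k\pi y .$$
Then $\int\phi(y)G(y)\sin m\pi y\,dy=0$ for all $\phi\in C_c^\infty(J)$. The coefficients of $G$ decay exponentially, so $G$ is real analytic. Hence $G\equiv0$, that is,
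$$\sum_iA_i(k)T_k(x_i;\lambda)=0\qquad(k\ne m).$$

Each $A_i$ is $2m$-periodic in $k$, while $T_k(x_{i+1};\lambda)/T_k(x_i;\lambda)\to0$ as $k\to\infty$. Letting $k\to\infty$ in each residue class gives $A_1\equiv0$, then $A_2\equiv0$, and so on. The matrix $(\sin(k\pi j/m))_{0<j,k<m}$ is invertible, so all $c_{ij}$ vanish. This proves independence.

We can therefore choose a linear family $t\mapsto\psi_t\in C_c^\infty(J)$, indexed by arrays $t$, with $W_{ij}(\psi_t)=-t_{ij}$. Take $x=\psi_t(y)$ as the left boundary. Theorem 1 gives $\sigma(t)=t+O(|t|^2)$.

The map $\sigma$ is continuous, because the eigenvalue is simple and the critical points are nondegenerate. For small $\tau$, the map $t\mapsto\tau+t-\sigma(t)$ sends the ball $|t|\le2|\tau|$ into itself. A Brouwer fixed point satisfies $\sigma(t)=\tau$.

The graph in Theorem 1(d) has $nm$ vertices and at most $(n-1)(m-1)$ edges. It therefore has between $n+m-1$ and $nm$ components. Now open any $e$ crossings so that all joins have direction $(1,1)$, and keep the others closed. The graph is then a union of paths, with exactly $nm-e$ components. So every count in the range occurs. ∎

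## 5. Proof of Theorem 4

Take $\Lambda=5\pi^2$ and put $\omega=\pi\sqrt3$. Constants may now depend on $\phi$ and $\gamma$. The condition $|\rho|\le\gamma$ implies
$$|h-\eta\Phi_{11}|\ge c(|h|+\eta).\tag{9}$$
Also $\eta=o(|\rho|)$, by the definition of $\rho$.

**Step 1: an a priori estimate.** Suppose that $\mu=\lambda_{2,2}(N-t_2)$ is an eigenvalue of $\Omega$ with $|t_2|\le5\eta$. Let $v$ be any corresponding eigenfunction. Only $k=1,2$ have $\omega_k^2>0$, and
$$\omega_2(N-t_2)=2\pi,\qquad\omega_1(N-t_2)=\pi\sqrt{3(N-t_2)^2+4}.$$
In particular $\omega_1=\omega+o(1)$.

Define $t_1$ by $\omega_1(N-t_1)=l\pi$. Since $l=\sqrt{3N_l^2+4}$, the mean value theorem gives $t_1-t_2=(1+o(1))(h-t_2)$. Hence $t_1=h+o(|h|+\eta)$. As $v_k(N)=0$, we can write
$$v_k(x)=\beta_ks_k(x-t_k),\qquad k=1,2 .$$

Put $p_1=\frac L{l\pi}\sin\frac{l\pi x}L$ and $p_2=\frac L{2\pi}\sin\frac{2\pi x}L$. As in Step 2 of §3, Lemma 6 and (2) give $b=(b_1,b_2)$ with $M\le C|b|$ and
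$$u=b_1p_1\sin\pi y+b_2p_2\sin2\pi y+o(|b|)\quad\text{in }C^2(\overline{R_L}).\tag{10}$$
Comparing normal derivatives on the right side gives $\beta_k=b_k+o(|b|)$. Since $v_k(0)=-\beta_kt_k(1+o(1))$, Lemma 7 yields
$$\beta_kt_k=\eta(\Phi_{k1}\beta_1+\Phi_{k2}\beta_2)+o(\eta|\beta|),\qquad k=1,2 .$$

By (9), the equation for $k=1$ gives $\beta_1=\rho\beta_2(1+o(1))$. So $\beta_2\ne0$ for every eigenfunction, and $\mu$ is simple. Normalize $\beta_2=v_2'(N)=1$. Then
$$\beta_1t_1=\eta(\Phi_{11}\rho+\Phi_{12})+o(\eta),\qquad t_2=\eta(\Phi_{12}\rho+\Phi_{22})+o(\eta).\tag{11}$$
In particular $|t_2|\le4\eta$ once $\eta+|h|+1/l$ is small.

**Step 2: continuation.** Choose $h_0$ and $1/l_0$ small, and then $\eta_0$ much smaller than $h_0$. At $h=\pm h_0$ we have $\delta\ge ch_0$. So Theorem 1 applies there, and (4) gives $|t_2|\le\eta$.

Keep the index of the eigenvalue fixed and vary $h$. The eigenvalue is continuous in $h$, and by Step 1 the bound $|t_2|\le5\eta$ improves itself to $|t_2|\le4\eta$. So Step 1 applies throughout both intervals. By simplicity, the normalized eigenfunction is continuous in $h$.

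**Step 3: away from the centre.** Fix $r_1>0$. For $|x-L/2|\ge r_1$ we have $|p_2|\ge c\xi_1$, with $c$ depending on $r_1$. The remainder in (10) vanishes on $\partial R_L$, so it satisfies (8) with $o(1)$ in place of $\varepsilon$. Therefore
$$\frac u{b_2p_2\sin\pi y}=2\cos\pi y+\rho\frac{p_1}{p_2}+o(1).$$
Away from $y=0,1$, the $y$-derivative of the error is also $o(1)$. Since $|\rho|\le\gamma<2$, every vertical segment on which $|p_1/p_2|\le1+o(1)$ contains exactly one zero, and that zero is simple.

For even $l$, the bound $|p_1/p_2|\le1$ holds everywhere, because $|\sin j\theta|\le j|\sin\theta|$. For odd $l$, we have $|p_1/p_2|\le1+o(1)$ when $|x-L/2|\ge1/\omega$. Indeed, in that region,
$$|p_1|\le(1+o(1))\min(x,L-x,1/\omega)\le(1+o(1))|p_2|.$$
In these regions the nodal set is thus a single graph on each side of the centre, running to the corresponding end.

**Step 4: near the centre.** Put $x_*=(N+t_2)/2$, $X=x-x_*$ and $\chi=(-1)^{\lfloor l/2\rfloor}$. By Lemma 7 and the formula for $T_k$, the modes $k\ge3$ contribute $O(\eta e^{-cN})$ in $C^3$ for $|X|\le1$. Hence
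$$v=-s_2(X)\sin2\pi y+\frac{\beta_1}{\omega_1}\sin\Big(\omega_1\big(X+\tfrac{t_2-t_1}2\big)+\frac{l\pi}2\Big)\sin\pi y+o(\eta)\tag{12}$$
in $C^3$ there. The error vanishes at $y=0,1$, so it remains $o(\eta)$ in $C^1$ after division by $\sin\pi y$.

*Odd $l$.* Let $X_0=3/(2\omega)$, so that $\cos\omega X_0>0$. Since $\eta=o(|\rho|)$, on $|X|\le X_0$ the equation $v=0$ becomes
$$s_2(X)\cos\pi y=\chi\rho A(X,y),\qquad A=\frac{\cos\omega X}{2\omega}+o(1)\ \text{ in }C^1 .$$
The zeros therefore lie in two opposite open quadrants about $(x_*,\frac12)$. On them, $|X||y-\frac12|$ is comparable to $|\rho|$.

The function $s_2(X)/A$ has positive $X$-derivative. So each horizontal segment contains at most one zero, and that zero is simple. On $X=0$ there is no zero, and on each of $X=\pm X_0$ there is exactly one sign change. Hence each half $0<\pm X<X_0$ contains exactly one nodal arc, which joins the graph of Step 3 to the top or bottom. There are thus three nodal domains.

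The product estimate and the opposite quadrants give $d^2\ge c|\rho|$. For small $|\rho|$, both arcs meet $\{|X|=|y-\frac12|\}$, which gives $d^2\le C|\rho|$. For $|\rho|\geq c$ this upper bound is trivial. This proves (a).

*Even $l$.* Now (12) gives $v=\zeta_1\zeta_2+o(1)$ in $C^3$, where
$$\zeta_1=X,\qquad\zeta_2=\sin\pi y\,\Big(\chi\rho\,\frac{\sin\omega X}{\omega X}-2\cos\pi y\Big).$$
Define $y_0\in(0,1)$ by $2\cos\pi y_0=\chi\rho$. At $(x_*,y_0)$ we have $\nabla\zeta_2=(0,B)$, with $B=2\pi\sin^2\pi y_0\ge c$. So Lemma 9 applies in a neighbourhood of fixed size. Let $\sigma$ be the critical value.

Choose $r_1$ small. Above and below this neighbourhood, on $|X|\le r_1$, the function $v/\sin\pi y$ is strictly monotone in $X$ and changes sign. Together with Step 3, this shows that the nodal set outside the neighbourhood consists of four disjoint arcs, one to each side of $\Omega$. There are therefore three nodal domains if $\sigma\ne0$, and four if $\sigma=0$.

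By (11), $\beta_1(t_2-t_1)=-\eta P(\rho)+o(\eta)$. So (12) gives
$$v(x_*,y)=-\tfrac12\chi\eta P(\rho)\sin\pi y+o(\eta)\quad\text{in }C^1([0,1]).$$
Also $v_x(x_*,y)=(\chi\rho-2\cos\pi y)\sin\pi y+o(1)$, which vanishes at some $y_*=y_0+o(1)$. Thus $\nabla v(x_*,y_*)=O(\eta)$, and Lemma 9 yields
$$\sigma=-\tfrac12\chi\eta P(\rho)\sin\pi y_0+o(\eta).\tag{13}$$
The argument for (7), applied to the coordinates $(Z_1,Z_2/B)$, gives $d^2=(8|\sigma|/B)(1+o(1))$. Since $2\sin\pi y_0=\sqrt{4-\rho^2}$, this proves (b).

Finally, the roots of $P$ are real with product $-1$. So $P$ changes sign at a root $\rho_*$ with $0<|\rho_*|\le1<\gamma$. Let $\rho$ range over a small fixed interval about $\rho_*$, so that $h=\eta(\Phi_{11}+\Phi_{12}/\rho)=O(\eta)$.

By (13), the continuous function $\sigma$ has opposite signs at the ends of this interval once $\eta_0$ and $1/l_0$ are small. It therefore vanishes in the interval. At any such zero, (13) forces $\rho=\rho_*+o(1)$. This proves (c). ∎
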